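\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ro}{\varrho_0}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\allowdisplaybreaks

\begin{document}

\title[Sharp conditions for bounded entropy]{Sharp conditions for bounded entropy in the non-heat conductive compressible Navier--Stokes equations with far field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a one-dimensional viscous ideal gas without heat conduction and with vacuum at the far field. Li and Xin proved that its entropy stays bounded if the initial density decays no faster than $|x|^{-2}$. We determine what happens beyond this range. For densities comparable to $(1+|x|)^{-\ell}$, the entropy stays bounded if and only if $\ell\le2$ or $(2-\gamma)\ell\ge2$, where $\gamma$ is the adiabatic exponent. In the remaining cases it becomes unbounded at once, unless the effective viscous flux vanishes identically. For arbitrary densities with finite first moment, we give an explicit necessary and sufficient condition. For general densities and one-signed, localized initial flux, we identify the exact lifespan of the entropy bound. This lifespan can be finite and positive, as it is for densities of order $(x^2\log|x|)^{-1}$. We also prove global well-posedness without finiteness of the mass or of the energy.
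\end{abstract}

\maketitle

\section{Introduction}

Let $\rho$, $u$, and $p$ denote the density, velocity, and pressure of a viscous ideal gas on the line. Without heat conduction, they obey
\begin{equation}\label{E}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&\rho(u_t+uu_x)-\mu u_{xx}+p_x=0,\\
&p_t+up_x+\gamma u_xp=\mu(\gamma-1)u_x^2,
\end{aligned}
\right.
\qquad (\rho,u,p)|_{t=0}=(\rho_0,u_0,p_0),
\end{equation}
with constants $\mu>0$ and $\gamma>1$. The entropy $s$ is defined by $p=Ae^{s/c_v}\rho^\gamma$, where $A$ and $c_v$ are positive constants. Thus $s$ is bounded exactly when $p$ is comparable to $\rho^\gamma$. Near the vacuum, the usual Sobolev estimates do not decide whether this is so.

Away from the vacuum, the global theory for large data goes back to Kazhikhov--Shelukhin \cite{KS}, who treated heat conductive gases. For (\ref{E}) on a bounded interval, with vacuum allowed, it is due to Li \cite{Li}. Compactly supported densities lead to negative results: the blow-up theorems of Xin \cite{Xin} and Xin--Yan \cite{XY}, and the non-existence theorems in inhomogeneous Sobolev spaces of Li--Wang--Xin \cite{LWX}. For the free boundary problem, Liu--Yuan \cite{LY} used Hopf's lemma to exclude certain entropy-bounded classical solutions. When there is no heat conduction, they assume a sign for the initial velocity near the boundary.

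The case of vacuum at the far field only was taken up by Li--Xin \cite{LX1}. They solved (\ref{E}) locally, and globally when $\rho_0,p_0\in L^1$. They also proved that the entropy stays bounded if
\begin{equation}\label{LX}
(\rho_0^{-1/2})'\in L^\infty,\qquad \rho_0^{-\gamma/2}(\mu u_0'-p_0)\in L^2 .
\end{equation}
The first condition forbids decay faster than $|x|^{-2}$. Results of this kind for slowly decaying densities were later obtained for heat conductive gases \cite{LX2,LX3} and for planar magnetohydrodynamics \cite{LLLZ}; see also \cite{LL} for global solutions of finite mass. With positive heat conduction, Li--Xin \cite{LX4} showed that the exponent $2$ is sharp: any faster algebraic decay makes the entropy unbounded instantly. We are not aware of a result on the entropy of (\ref{E}) for positive densities decaying faster than $|x|^{-2}$.

The purpose of this paper is to fill that gap. The answer differs from the heat conductive one, because for $\gamma<2$ the entropy is bounded again when the decay is fast enough.

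We write $\|\cdot\|_q$ for the norm of $L^q=L^q(\R)$. The notation $f\lesssim g$ means $f\le Cg$ almost everywhere, where $C$ may depend on the data and on the time interval, but not on the point. We write $f\asymp g$ if $f\lesssim g\lesssim f$. Strong solutions are understood in the Lagrangian sense of Definition \ref{def}.

\begin{theorem}[\textbf{Global well-posedness}]\label{T1}
Let $\rho_0$ be bounded, and bounded away from zero on compact sets. Assume that $p_0\ge0$ and $(\sqrt{\rho_0}u_0,\,u_0',\,p_0,\,p_0'/\sqrt{\rho_0})\in L^2$. Then (\ref{E}) has a unique global strong solution.
\end{theorem}

\begin{theorem}[\textbf{Algebraically decaying densities}]\label{T2}
Assume in addition that $\rho_0\asymp(1+|x|)^{-\ell}$, that the initial entropy is bounded, and that $F_0:=\mu u_0'-p_0\not\equiv0$. Suppose that at least one of $\rho_0^{-\gamma/2}F_0$ and $\rho_0^{-\gamma/2}u_0'$ is in $L^2$.

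(i) If $\ell\le2$ or $(2-\gamma)\ell\ge2$, then $s\in L^\infty(\R\times(0,T))$ for all $T<\infty$.

(ii) If $\ell>2$ and $(2-\gamma)\ell<2$, then for every $t>0$,
\[
s(x,t)=c_v\big(2-(2-\gamma)\ell\big)\log|x|+O(1)\quad\text{as }|x|\to\infty .
\]

(iii) If $\ell>2$, then $u\notin L^1(0,T;L^2)$ for every $T>0$.
\end{theorem}

For a monatomic gas, $\gamma=\frac53$, the entropy bound is therefore lost exactly when $2<\ell<6$. Part (iii) answers a question raised in \cite{LX1}, namely whether fast decay of the density causes ill-posedness in inhomogeneous Sobolev spaces. No sign condition is imposed on the data, and $\rho_0$ need not be continuous.

Both theorems follow from more general statements, given in Section \ref{S2}, which concern arbitrary densities. Global existence is proved in Section \ref{S3}. Section \ref{S4} contains upper bounds for the effective viscous flux, and Section \ref{S5} the matching lower bound, which comes from a unique continuation theorem at infinity. The lifespan of the entropy bound is studied in Section \ref{S6}.

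\section{Lagrangian formulation and main results}\label{S2}

We use the formulation of \cite{LX1}. Let $x=\eta(y,t)$ be the flow map, $J=\eta_y$, $v=u\circ\eta$, $\pi=p\circ\eta$, and $\ro=\rho_0$. The density along the flow is $\ro/J$. In terms of the effective viscous flux
\[
G:=\mu\frac{v_y}J-\pi,\qquad G_0:=\mu v_0'-\pi_0,
\]
system (\ref{E}) becomes
\begin{equation}\label{L}
J_t=v_y,\qquad \ro v_t=G_y,\qquad \pi_t+\gamma\frac{v_y}J\pi=(\gamma-1)\mu\Big(\frac{v_y}J\Big)^2,
\end{equation}
with $(J,v,\pi)|_{t=0}=(J_0,v_0,\pi_0)$. We take $J_0\equiv1$, except when restarting a local solution. Throughout the paper we assume that
\begin{gather}
\ro\le\bar\varrho<\infty,\qquad \inf_{(-R,R)}\ro>0\quad\text{for all }R>0,\tag{H1}\\
\pi_0\ge0,\qquad \big(\sqrt{\ro}v_0,\ v_0',\ \pi_0,\ \pi_0'/\sqrt{\ro}\big)\in L^2.\tag{H2}
\end{gather}

\begin{definition}[\cite{LX1}]\label{def}
A strong solution on $(0,T)$ is a triple $(J,v,\pi)$ that satisfies (\ref{L}) a.e., takes the initial data, and has $\inf J>0$, $\pi\ge0$, $\pi_t\in L^4(0,T;L^2)$, and
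\begin{gather*}
(J-J_0,\sqrt{\ro}v,\pi)\in C([0,T];L^2),\qquad
\Big(J_t,\,v_y,\,\frac{J_y}{\sqrt{\ro}},\,\frac{\pi_y}{\sqrt{\ro}}\Big)\in L^\infty(0,T;L^2),\\
\Big(\sqrt{\ro}v_t,\,\frac{v_{yy}}{\sqrt{\ro}}\Big)\in L^2(0,T;L^2).
\end{gather*}
It is global if this holds for all finite $T$.
\end{definition}

\begin{theorem}[\textbf{Global well-posedness}]\label{GLOBAL}
Under (H1) and (H2), system (\ref{L}) has a unique global strong solution.
\end{theorem}

This is Theorem \ref{T1}. Its hypotheses are those of the local theory in \cite{LX1}.

The entropy is $s=c_v\log\big(J^\gamma\pi/(A\ro^\gamma)\big)$, and it is nondecreasing in $t$ by (\ref{ode}) below. We state the remaining results at the end $y=+\infty$. The symmetry $(y,v)\mapsto(-y,-v)$ gives their counterparts at $-\infty$. Assume that the initial entropy is bounded, that is,
\begin{equation}
\pi_0\asymp\ro^\gamma\quad\text{on }(0,\infty),\tag{H3}
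\end{equation}
and define the \emph{lifespan of the entropy bound} by
\[
T_s:=\sup\{T\ge0:\ s(\cdot,T)\in L^\infty(0,\infty)\}.
\]

\begin{theorem}[\textbf{Slow decay}]\label{SLOW}
Assume (H1)--(H3). Let $0<\sigma\lesssim\ro$ on $[0,\infty)$, with $\sigma^{-1/2}$ Lipschitz. Suppose that $|G_0|\lesssim\sigma^\gamma+\sigma^{\gamma/2}g$ on $(0,\infty)$ for some $g\in L^2$. Then $T_s=\infty$.
\end{theorem}

The choice $\sigma=\ro$ covers (\ref{LX}). The next theorem is the central one. When the mass on $(0,\infty)$ is finite, put
\[
m(y):=\int_y^\infty\ro(y')\,dy' .
\]

\begin{theorem}[\textbf{Fast decay}]\label{FAST}
Assume (H1)--(H3), $\int_0^\infty y\ro\,dy<\infty$, and $G_0\not\equiv0$.

(i) If $m^2/\ro^\gamma\notin L^\infty(0,\infty)$, then $T_s=0$.

(ii) If $\int_0^\infty|v_0'|^2m^{-1}dy<\infty$, then for every $t>0$,
\[
s(\cdot,t)-c_v\log\Big(1+\frac{m^2}{\ro^\gamma}\Big)\in L^\infty(0,\infty).
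\]
In particular, $T_s=\infty$ if and only if $m^2\lesssim\ro^\gamma$ on $(0,\infty)$.

(iii) For every $T>0$, $v\notin L^1(0,T;L^2(0,\infty))$.
\end{theorem}

\begin{remark}
The assumption $G_0\not\equiv0$ is necessary. If $G_0\equiv0$, then $G\equiv0$ by (\ref{W}), so $v\equiv v_0$, and the entropy stays bounded by Proposition \ref{pi}.
\end{remark}

\begin{remark}
Let $\ro\asymp e^{-|y|^q}$ with $q>0$, so that $m\asymp y^{1-q}\ro$ for large $y$. For data as in (ii), the entropy stays bounded exactly when $\gamma<2$, or when $\gamma=2$ and $q\ge1$.
\end{remark}

Finally, we allow $\ro$ to be arbitrary. A \emph{profile} is a locally Lipschitz function $0\le\Psi\in L^2(0,\infty)$ such that $\Psi(0)=1$ and $\Psi'/\ro$ is bounded and nondecreasing. Thus $\Psi$ is a convex function of the mass coordinate, and it is necessarily nonincreasing. Let $\Theta$ be the finite energy solution of the linear problem
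\begin{equation}\label{Th}
\Theta_t=\mu\Big(\frac{\Theta_y}{\ro}\Big)_y\quad(y>0),\qquad\Theta(0,t)=1,\qquad\Theta(y,0)=\Psi(y).
\end{equation}
It is nondecreasing in $t$ (see Section \ref{S6}). With $\sup\emptyset=0$, set
\[
T_*(\Psi):=\sup\{T\ge0:\ \Theta(\cdot,T)\lesssim\ro^{\gamma/2}\text{ on }(0,\infty)\}.
\]
All compactly supported profiles give the same value, denoted by $T_*$. It depends only on $\ro$, $\gamma$, and $\mu$.

\begin{theorem}[\textbf{Lifespan of the entropy bound}]\label{LIFE}
Assume (H1)--(H3) and $G_0'/\sqrt{\ro}\in L^2$. Let $\Psi$ be a profile.

(i) If $|G_0|\lesssim\Psi$ near $+\infty$, then $T_s\ge T_*(\Psi)$.

(ii) Suppose that, for one choice of the sign and some $R_0\in\R$, one has $\pm G_0(R_0)>0$, $\pm G_0\ge0$ on $[R_0,\infty)$, and $\Psi\lesssim\pm G_0$ near $+\infty$. Then $T_s\le T_*(\Psi)$.
\end{theorem}

In particular, $T_s\le T_*$ whenever $G_0$ has a last sign in the sense of (ii), and $T_s=T_*$ if in addition $G_0$ vanishes near $+\infty$. The lifespan can be computed at the first transition in Theorem \ref{T2}. This transition turns out to lie at $(y^2\log y)^{-1}$ rather than at $y^{-2}$.

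\begin{corollary}[\textbf{Loss of the entropy bound in finite time}]\label{CRIT}
Assume (H1)--(H3) and $v_0\in C_c^\infty$. Suppose that $\ro=y^{-2+o(1)}$ and $\ro(y)\,y^2\log y\to a\in[0,\infty]$ as $y\to+\infty$. Then
\[
T_s=\frac a\mu\log\frac{2\gamma-1}{2\gamma-2}.
\]
\end{corollary}

\begin{remark}
For infinite first moment, the description is less complete than in Theorem \ref{FAST}. The criterion involves the linear problem (\ref{Th}), and we do not determine $T_s$ for arbitrary tails of $G_0$, such as oscillating ones. The first moment condition is Feller's test \cite{Fe} for the accessibility of infinity for the diffusion in (\ref{Th}).
\end{remark}

\section{Global existence}\label{S3}

We rely on the following local result.

\begin{proposition}[{\cite[Theorem 2.1(i)]{LX1}}]\label{local}
Assume (H1), (H2), $0<\underline J\le J_0\le\bar J$, and $J_0'/\sqrt{\ro}\in L^2$. Then (\ref{L}) has a unique strong solution on $(0,T)$, where $T>0$ depends only on $\gamma,\mu,\bar\varrho,\underline J,\bar J,\|v_0'\|_2,\|\pi_0\|_2$, and $\|\pi_0\|_\infty$.
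\end{proposition}

Let $(J,v,\pi)$ be a strong solution on $(0,T)$ with $J_0\equiv1$. From (\ref{L}),
\begin{equation}\label{ode}
\begin{gathered}
\mu J_t=J(G+\pi),\qquad (J\pi)_t=(\gamma-1)v_yG,\qquad
(J^\gamma\pi)_t=\frac{\gamma-1}\mu J^\gamma(G+\pi)^2,\\
\mu\pi_t=(G+\pi)\big((\gamma-1)G-\pi\big)\le\frac{\gamma^2}4G^2 .
\end{gathered}
\end{equation}
Put
\[
\V:=\{f\in L^2:\ f'/\sqrt{\ro}\in L^2\}\subset H^1,\qquad \A f:=\mu(f'/\ro)' .
\]
The space $\V$ is an algebra. Compactly supported functions are dense in it, because $\operatorname{sgn}(f)(|f|-\varepsilon)_+\to f$ in $\V$ as $\varepsilon\to0$. Hence
\begin{equation}\label{ibp}
\int v_yf\,dy=-\int vf'\,dy\qquad\text{for }f\in\V .
\end{equation}
By Definition \ref{def}, $J-1\in H^1(0,T;\V)$, and both $G$ and $v_y$ belong to
\[
L^\infty(0,T;L^2)\cap L^2(0,T;\V)\subset L^4(0,T;L^\infty).
\]

\begin{proposition}\label{Geq}
One has $G\in C([0,T];L^2)$ and
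\begin{equation}\label{G}
\mathcal LG:=JG_t+\gamma J_tG-\A G=0\quad\text{in }L^2(0,T;\V').
\end{equation}
If $W=W(y)$ and $W'/\sqrt{\ro}$ are bounded, then
\begin{equation}\label{W}
\frac12\frac d{dt}\int JWG^2dy+\mu\int\frac{G_y(WG)_y}{\ro}dy=\Big(\frac12-\gamma\Big)\int Wv_yG^2dy .
\end{equation}
Moreover, $G\in C([t_0,T];\V)$ and $(G_t,\A G)\in L^2(t_0,T;L^2)$ for every $t_0>0$. This also holds for $t_0=0$ if $G_0\in\V$.
\end{proposition}

\begin{proof}
Since $JG=\mu v_y-J\pi$, we have $(JG)_t=\A G-(\gamma-1)J_tG\in L^2(0,T;\V')$. Multiplication by powers of $J$ preserves the class $L^2(0,T;\V)\cap H^1(0,T;\V')$. This gives (\ref{G}). The usual chain rule in this class gives the continuity in $L^2$ and (\ref{W}).

Let $G(t_0)\in\V$, which is true for a.e.\ $t_0$. Consider
\[
Jw_t-\A w=-\gamma J_tG\in L^2(t_0,T;L^2),\qquad w(t_0)=G(t_0).
\]
Galerkin's method, with $w_t$ as a test function, gives a solution with the stated regularity. The energy estimate for $w-G$ shows that $w=G$.
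\end{proof}

In the rest of this section, $C$ depends only on $\gamma$, $\mu$, $\bar\varrho$, the norms in (H2), and an upper bound for $T$. The total energy may be infinite, so we use a relative energy.

\begin{proposition}\label{energy}
The function $E:=\frac{J\pi-\pi_0}{\gamma-1}+\pi_0(J-1)$ satisfies
\[
E\ge0,\qquad J\pi\le\gamma\pi_0+(\gamma-1)E,\qquad \sup_{t\le T}\big(\|\sqrt{\ro}v\|_2^2+\|E\|_1\big)\le C .
\]
\end{proposition}

\begin{proof}
By (\ref{ode}) and convexity, $J\pi\ge\pi_0J^{1-\gamma}\ge\pi_0-(\gamma-1)\pi_0(J-1)$, so $E\ge0$. The second inequality follows from $\pi_0J\ge0$. Next, $E|_{t=0}=0$ and $E_t=v_y(G+\pi_0)\in L^\infty(0,T;L^1)$. By (\ref{ibp}),
\[
\frac d{dt}\int\Big(\frac{\ro v^2}2+E\Big)dy=\int v_y\pi_0\,dy\le\|\sqrt{\ro}v\|_2\Big\|\frac{\pi_0'}{\sqrt{\ro}}\Big\|_2 .
\]
Gronwall's inequality completes the proof.
\end{proof}

In \cite{KS,LX1}, the lower bound for $J$ comes from a representation formula, which is used in \cite{LX1} together with the finiteness of the mass. We replace the total mass by the measure of a level set of $\int_0^tG\,d\tau$.

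\begin{proposition}\label{Jlow}
One has $J\ge e^{-C}$ on $\R\times[0,T]$.
\end{proposition}

\begin{proof}
Let $H=\int_0^tG\,d\tau$. By (\ref{ode}), $J\ge e^{H/\mu}$, so it suffices to bound $H$. Since $H_y=\ro(v-v_0)$, Proposition \ref{energy} gives $\|H_y/\sqrt{\ro}\|_2\le C$.

Put $F(h)=\sqrt{1+h^2}-1$ and $f=F'$. Then $|f|\le1$, $0<f'\le1$, and $f^2\le2F$. Let $Y=\int JF(H)\,dy$. From $JH_t=\mu v_y-J\pi$, (\ref{ibp}), and Proposition \ref{energy},
\[
Y'=-\int vH_y\big(f(H)+\mu f'(H)\big)dy-\int J\pi f(H)\,dy\le C+C\|f(H)\|_2 .
\]
Now fix $t$ and set $\phi=f(H(\cdot,t))^2\in\V$. Since $1=J(\cdot,t)-\int_0^tv_y\,d\tau$,
\[
\|f(H)\|_2^2=\int J\phi\,dy+\int_0^t\!\!\int v(y,\tau)\phi'(y)\,dy\,d\tau\le2Y+C .
\]
Hence $Y\le C$ and $\|f(H)\|_2\le C$ by Gronwall's inequality. So the set $\{|H|>1\}$ has measure at most $C$, and
\[
\|H\|_\infty\le1+\int_{\{|H|>1\}}|H_y|\,dy\le1+C\|H_y/\sqrt{\ro}\|_2\le C.\qedhere
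\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{GLOBAL}}]
The remaining steps are those of \cite{LX1}. Take $W=1$ in (\ref{W}). By (\ref{ibp}), the right-hand side is
\[
(2\gamma-1)\int vGG_y\,dy\le C\|G\|_\infty\Big\|\frac{G_y}{\sqrt{\ro}}\Big\|_2\le C\|G\|_2^{1/2}\Big\|\frac{G_y}{\sqrt{\ro}}\Big\|_2^{3/2}.
\]
Young's and Gronwall's inequalities, with Proposition \ref{Jlow}, yield
\[
\sup_{t\le T}\|G\|_2+\int_0^T\|G\|_\infty^4dt\le C .
\]
Then (\ref{ode}) bounds $\|\pi\|_2$, $\|\pi\|_\infty$, $\|J\|_\infty$, and $\|v_y\|_2$ by $C$, in this order. These quantities and $\inf J$ control the existence time in Proposition \ref{local}. Hence the maximal time of existence cannot be finite.
\end{proof}

\section{Weighted estimates for the effective viscous flux}\label{S4}

From now on, $(J,v,\pi)$ is the global solution and $T<\infty$ is arbitrary. On $\R\times[0,T]$, the functions $J$, $1/J$, and $\pi$ are bounded. The first proposition reduces the study of the entropy to that of $G$.

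\begin{proposition}\label{pi}
For $y\in\R$ and $t\in[0,T]$,
\[
\pi(y,t)\asymp\pi_0(y)+\int_0^tG^2(y,\tau)\,d\tau .
\]
Thus, under (H3), $s(\cdot,T)\in L^\infty(0,\infty)$ if and only if $\|G(y,\cdot)\|_{L^2(0,T)}\lesssim\ro^{\gamma/2}(y)$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
The upper bound follows from the last inequality in (\ref{ode}). The equation for $J^\gamma\pi$ gives $\pi_0+\int_0^t(G+\pi)^2d\tau\lesssim\pi(y,t)$, and also $\pi(y,\tau)\lesssim\pi(y,t)$ for $\tau\le t$. Since $\pi$ is bounded, the latter implies $\int_0^t\pi^2d\tau\lesssim\pi(y,t)$. The lower bound follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{SLOW}}]
We localize the weighted estimate of \cite{LX1}. Let $z(y)=\int_0^y\sqrt\sigma\,dy'$ and fix $y_1>0$. Define
\[
W(y)=\sigma^{-\gamma}(y)\,e^{-|z(y)-z(y_1)|}\quad(y\ge0),\qquad W(y)=W(0)\quad(y<0),
\]
and $W_N=\min\{W,N\}$. Then $|W_N'|\le C\sqrt{\ro}\,W_N$, with $C$ independent of $N$ and $y_1$. By (\ref{W}),
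\[
\frac d{dt}\int JW_NG^2dy+\mu\int\frac{W_NG_y^2}{\ro}dy\le C(1+\|v_y\|_\infty)\int JW_NG^2dy .
\]
Also,
\[
(W_NG^2)(y_1,t)\le\|(W_NG^2)_y\|_1\le C\int W_N\Big(G^2+\frac{G_y^2}{\ro}\Big)dy .
\]
Apply Gronwall's inequality and let $N\to\infty$. This gives
\[
\sigma^{-\gamma}(y_1)\int_0^TG^2(y_1,t)\,dt\le C\int WG_0^2\,dy\le C+C\int_0^\infty\sigma^\gamma e^{-|z(y)-z(y_1)|}dy\le C,
\]
where the last step uses $\sigma^\gamma\lesssim\sqrt\sigma=z'$. Since $\sigma\lesssim\ro$, Proposition \ref{pi} applies.
\end{proof}

For fast decay, the appropriate weight is the reciprocal of the mass, cut off at the point of observation.

\begin{proposition}\label{upper}
Suppose that $m(0)<\infty$ and $\int_\R G_0^2/m\,dy<\infty$. Then $\|G(y,\cdot)\|_{L^2(0,T)}\lesssim m(y)$.
\end{proposition}

\begin{proof}
Fix $y_1$, put $m_1=m(y_1)$, and take $W=1/\max\{m,m_1\}$ in (\ref{W}). On $(y_1,\infty)$, the Cauchy--Schwarz inequality gives
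\[
\int_{y_1}^\infty\frac{G_y(WG)_y}{\ro}dy=\frac1{m_1}\int_{y_1}^\infty\frac{G_y^2}{\ro}dy\ge\frac{G^2(y_1,t)}{m_1^2}.
\]
On $(-\infty,y_1)$, write $G=mw$. Then $G_y=mw_y-\ro w$, and
\[
\int_{-\infty}^{y_1}\frac{G_y(WG)_y}{\ro}dy=\int_{-\infty}^{y_1}\Big(\frac{mw_y^2}{\ro}-ww_y\Big)dy\ge-\frac{G^2(y_1,t)}{2m_1^2}.
\]
Therefore
\[
\frac d{dt}\int JWG^2dy+\mu\frac{G^2(y_1,t)}{m_1^2}\le C\|v_y\|_\infty\int JWG^2dy .
\]
Since $W\le1/m$, Gronwall's inequality gives the claim.
\end{proof}

\section{Unique continuation from the far field}\label{S5}

We now show that $G$ cannot decay faster than $m$. In \cite{LWX,LY,LX4}, lower bounds of this type come from Hopf's lemma. Here $G$ may change sign infinitely often, and we argue instead in the spirit of Holmgren's theorem (see \cite[Section 8.6]{Ho}). This needs analyticity in time, but no regularity of $\ro$. The analyticity is obtained by the parameter trick of Angenent \cite{An}. We write $C_b$ for the space of bounded continuous functions on $\R$.

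\begin{proposition}\label{anal}
Let $t_0>0$. For every sufficiently small $\delta>0$, the functions $G$ and $J$ extend to bounded holomorphic $C_b$-valued functions on the disc $|t-t_0-\delta|<\delta/2$.
\end{proposition}

\begin{proof}
The operator $B=-J(t_0)^{-1}\A$ is nonnegative and self-adjoint in $L^2(J(t_0)dy)$, with form domain $\V$. Let $X$ be the complex space $H^1(0,\delta;L^2)\cap L^2(0,\delta;D(B))$, with the norm
\[
\|w\|_X=\sup_{\tau\le\delta}\|w\|_\V+\|(w_\tau,Bw)\|_{L^2(0,\delta;L^2)} .
\]
For $|z-1|<\frac12$ and $\delta\le1$, the problem $w_\tau+zBw=F$, $w(0)=G(t_0)$, has a unique solution in $X$. Testing with $Bw$ and using $\operatorname{Re}z>\frac12$, we get
\begin{equation}\label{MR}
\|w\|_X\le C\big(\|G(t_0)\|_\V+\|F\|_{L^2(0,\delta;L^2)}\big),
\end{equation}
uniformly in $z$ and $\delta$. The solution is holomorphic in $(z,F)$.

For real $z$, by (\ref{ode}) and (\ref{G}), the functions $(w,j,q)(\tau)=(G,J,\pi)(t_0+z\tau)$ solve
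\begin{gather}
w_\tau+zBw=z\Big(1-\frac{J(t_0)}j\Big)Bw-\frac{z\gamma}\mu(w+q)w,\label{z1}\\
\mu j_\tau=zj(w+q),\qquad \mu q_\tau=z(w+q)\big((\gamma-1)w-q\big).\label{z2}
\end{gather}
By Proposition \ref{Geq}, their components $w$ lie in a ball of $X$ whose radius is independent of $z$ and $\delta$. Enlarge this radius so that it exceeds $C\|G(t_0)\|_\V+1$, with $C$ as in (\ref{MR}).

Now let $z$ be complex, let $w$ be any element of this ball, and let $\delta$ be small. Since $\V\subset C_b$, system (\ref{z2}) has a solution in $C([0,\delta];C_b)$ with data $(J,\pi)(t_0)$. This solution stays within $O(\delta)$ of its data, is holomorphic in $(z,w)$, and is $O(\delta)$-Lipschitz in $w$. So the right-hand side of (\ref{z1}), as a map from the ball to $L^2(0,\delta;L^2)$, has size and Lipschitz constant $O(\delta^{1/2})$.

By (\ref{MR}), the Picard iteration for (\ref{z1}) converges in the ball, uniformly in $z$. Its limit is thus bounded and holomorphic in $z$. By uniqueness of the fixed point, it is the rescaled solution when $z$ is real. Evaluating at $\tau=\delta$ finishes the proof.
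\end{proof}

\begin{proposition}\label{lower}
Assume that $\int_0^\infty y\ro\,dy<\infty$, $G_0\not\equiv0$, and $v\in L^1(0,T;L^\infty(0,\infty))$. Then there is $g\in C_c^2((0,T))$ such that
\[
b(g):=\lim_{y\to\infty}\int_0^Tv(y,t)g'(t)\,dt
\]
exists and is not zero. Moreover, $m(y)\lesssim\|G(y,\cdot)\|_{L^2(0,T)}$ for large $y$.
\end{proposition}

\begin{proof}
\emph{Step 1: an equation in $y$.} Since $G$ is continuous in $L^2$, Proposition \ref{anal} provides a disc $D=\{|t-t_1|<4r\}$ with the following properties: $I:=D\cap\R\subset(0,T)$; $G(\cdot,t_1)\not\equiv0$; and $G$, $J$, $J_t$ are bounded and holomorphic on $D$ with values in $C_b$. For $g\in C_c^1(I)$, put
\[
Q_g(y)=\int G(y,t)g(t)\,dt,\qquad L_yg=\frac1\mu\big((\gamma-1)J_t(y,\cdot)\,g-J(y,\cdot)\,g'\big).
\]
By (\ref{L}) and (\ref{G}),
\begin{equation}\label{Q}
\frac{Q_g'(y)}{\ro(y)}=-\int v(y,t)g'(t)\,dt,\qquad\Big(\frac{Q_g'}{\ro}\Big)'(y)=Q_{L_yg}(y).
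\end{equation}
Since $Q_g(+\infty)=0$, the first identity gives $|Q_g(y)|\le C\|g'\|_\infty m(y)$ for $y\ge0$. Now $\int_0^\infty m\,dy=\int_0^\infty y\ro\,dy<\infty$. So, for $g\in C_c^2(I)$, the right-hand side of the second identity is integrable on $(0,\infty)$. Hence $b(g)$ exists, and $Q_g/m\to b(g)$ as $y\to\infty$. It remains to show that $b(g)\ne0$ for some $g$, since then the last assertion follows from the Cauchy--Schwarz inequality.

\emph{Step 2: a Volterra equation.} Suppose that $b(g)=0$ for all $g\in C_c^2(I)$. With $\inf\emptyset=+\infty$, let
\[
y_*=\inf\{y:\ G=0\text{ on }[y,\infty)\times D\}.
\]
Then $y_*>-\infty$, because $G(\cdot,t_1)\not\equiv0$. For $y<y_*$, put
\[
m_*(y)=\int_y^{y_*}\ro\,dy',\qquad\omega(y)=\int_y^{y_*}m_*\,dy' .
\]
Whether or not $y_*$ is finite, $\omega$, $Q_g$, and $Q_g'/\ro$ tend to zero as $y\uparrow y_*$, for every $g\in C_c^2(I)$. Integrating (\ref{Q}) twice gives
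\begin{equation}\label{V}
Q_g(y)=\int_y^{y_*}\big(m_*(y)-m_*(y_1)\big)\,Q_{L_{y_1}g}(y_1)\,dy_1 .
\end{equation}
As in Step 1, $|Q_g|\le C\|g'\|_\infty m_*$ near $y_*$ for all $g\in C_c^1(I)$.

\emph{Step 3: iteration.} For real $t_*$ with $|t_*-t_1|<r$, let
\[
g_n(t)=\Big(1-\frac{(t-t_*)^2}{r^2}\Big)_+^{n+3}.
\]
Each operator $L_y$ lowers the order of vanishing at $t_*\pm r$ by at most one. So $L_{y_k}\cdots L_{y_1}g_n\in C_c^2(I)$ for $k\le n$, and we may iterate (\ref{V}) $n$ times. Since
\[
\int_{y<y_1<\dots<y_n<y_*}m_*(y_1)\cdots m_*(y_n)\,dy_1\cdots dy_n=\frac{\omega(y)^n}{n!},
\]
we obtain, for $y$ near $y_*$,
\[
|Q_{g_n}(y)|\le Cm_*(y)\frac{\omega(y)^n}{n!}\sup_{y_1,\dots,y_n}\big\|(L_{y_n}\cdots L_{y_1}g_n)'\big\|_\infty .
\]
On its support, $g_n$ agrees with a polynomial that is bounded by $26^{n+3}$ on $D$. Apply Cauchy's estimate on concentric discs whose radii decrease from $4r$ to $2r$ in $n+1$ equal steps. This bounds the supremum by $(C(n+1))^{n+1}$. Since $(n+1)^{n+1}\le e^{n+1}(n+1)!$, it follows that
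\[
|Q_{g_n}(y)|\le C(n+1)\,m_*(y)\,\big(C_1\omega(y)\big)^n,
\]
where $C$ and $C_1$ are independent of $n$, $y$, and $t_*$.

On the other hand, $\int g_n\,dt\ge cn^{-1/2}$, and $Q_{g_n}(y)/\int g_n\,dt\to G(y,t_*)$ as $n\to\infty$. Hence $G(y,t_*)=0$ for all $y$ so close to $y_*$ that $C_1\omega(y)<1$, and for all $t_*\in(t_1-r,t_1+r)$. By analyticity, $G(y,\cdot)=0$ on $D$ for these $y$. This contradicts the definition of $y_*$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{FAST}}]
We first note that the hypothesis on $v$ in Proposition \ref{lower} holds whenever
\begin{equation}\label{GL1}
\int_0^\infty\|G(y,\cdot)\|_{L^2(0,T)}\,dy<\infty .
\end{equation}
Indeed, $\pi_0\lesssim\ro$ is integrable on $(0,\infty)$, and $\pi$ is bounded. So (\ref{GL1}) and Proposition \ref{pi} show that $\mu v_y=J(G+\pi)$ is integrable on $(0,\infty)\times(0,T)$. Moreover, $v(0,\cdot)$ is bounded.

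(i) Suppose that $s(\cdot,T)$ is bounded on $(0,\infty)$ for some $T>0$. Then $\|G(y,\cdot)\|_{L^2(0,T)}\lesssim\ro^{\gamma/2}$ by Proposition \ref{pi}. The function $\ro^{\gamma/2}$ is integrable on $(0,\infty)$. This is clear if $\gamma\ge2$. If $1<\gamma<2$, it follows from Young's inequality
\[
\ro^{\gamma/2}\le(1+y)\ro+(1+y)^{-\gamma/(2-\gamma)} .
\]
Thus (\ref{GL1}) holds, and Proposition \ref{lower} gives $m\lesssim\ro^{\gamma/2}$ for large $y$. By (H1), this extends to $(0,\infty)$, contrary to the assumption.

(ii) By (H2), $\pi_0(y)\le\int_y^\infty|\pi_0'|\,dy'\lesssim\sqrt{m(y)}$. Together with (H3), this gives
\begin{equation}\label{pm}
\frac{\pi_0^2}m=\frac{\pi_0^{2-1/\gamma}\,\pi_0^{1/\gamma}}m\lesssim m^{-\frac1{2\gamma}}\ro\in L^1(0,\infty).
\end{equation}
As $1/m$ is bounded on $(-\infty,0)$, we conclude that $G_0^2/m\in L^1(\R)$. Proposition \ref{upper} gives $\|G(y,\cdot)\|_{L^2(0,t)}\lesssim m$, and hence (\ref{GL1}) with $T=t$. Proposition \ref{lower} gives the reverse bound for large $y$. By Proposition \ref{pi} and (H1), $\pi(\cdot,t)\asymp\ro^\gamma+m^2$ on $(0,\infty)$, which is the assertion.

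(iii) Otherwise $v\in L^1(0,T;H^1(0,\infty))$, so Proposition \ref{lower} applies. But then $\int vg'\,dt\in H^1(0,\infty)$, and $b(g)=0$ for every $g$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Since $J\asymp1$, we may work in the Lagrangian coordinate, one end at a time. If $\ell\le2$, apply Theorem \ref{SLOW} with $\sigma=(1+y)^{-\ell}$. If $\ell>2$, the first moment is finite and $\ro^\gamma\lesssim(1+y)^{1-\ell}\asymp m$. In view of (\ref{pm}), either hypothesis on the data then implies $\int_0^\infty|v_0'|^2/m\,dy<\infty$. Since $m^2/\ro^\gamma\asymp(1+y)^{2-(2-\gamma)\ell}$, the conclusions follow from Theorem \ref{FAST}.
\end{proof}

\section{The lifespan of the entropy bound}\label{S6}

In this section $G_0\in\V$. By Proposition \ref{Geq}, $G$ is bounded and continuous on $\R\times[0,T]$. Hence $\gamma|J_t|\le KJ$ there, for some constant $K$. Also, $J\to1$ as $y\to\infty$ uniformly on $[0,T]$, because $J-1\in C([0,T];H^1)$.

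We use two standard facts about $\mathcal L$, which also hold with $J\equiv1$. They are applied on half-lines or bounded intervals, to functions that are $H^1$ in time with values in $L^2$, and $L^2$ in time with values in $\V$.

\emph{Comparison.} If $\mathcal Lw\le0$, and $w\le0$ on the parabolic boundary, then $w\le0$. To see this, test with $w_+$ and use Gronwall's inequality.

\emph{Positivity.} Let $w\ge0$ be a continuous solution of $\mathcal Lw=0$ on $[R_0,\infty)\times[0,t_1]$, with $w(R_0,\cdot)>0$ on $[0,t_1]$. Then $w>0$ for $0<t\le t_1$. To see this, compare $w$ on a bounded rectangle with a small multiple of
\[
e^{-\Lambda t}\Big(\lambda t-\int_{R_0}^y\ro\,dy'\Big)_+^3 .
\]
For each $\lambda>0$, this is a subsolution there when $\Lambda$ is large, by (H1).

A profile $\Psi$ satisfies $\int_0^\infty|\Psi'|^2/\ro\,dy<\infty$. So (\ref{Th}) has a unique solution $\Theta$ that is continuous in time with values in $\V$ on the half-line, and has $\Theta_t\in L^2((0,\infty)\times(0,T))$. Since $\Psi$ is a stationary subsolution, $\Psi\le\Theta\le1$. Comparing $\Theta$ with its time translates gives $\Theta_t\ge0$. By positivity, $\Theta>0$ for $t>0$.

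If $\Psi_1,\Psi_2$ are compactly supported profiles, comparison now gives $\Theta_1(y,t)\lesssim\Theta_2(y,t+\varepsilon)$ for each $\varepsilon>0$. This shows that $T_*$ is well defined.

The monotonicity of $\Theta$ allows us to absorb the unknown coefficient $J$ into a small change of the time scale.

\begin{proposition}\label{barrier}
Let $\kappa>1$, and choose $R>0$ so that $\kappa^{-1}\le J\le\kappa$ on $[R,\infty)\times[0,T]$. Then, for any $t'\in\R$,
\[
\mathcal L\big[e^{Kt}\Theta(y,\kappa t+t')\big]\ge0,\qquad \mathcal L\big[e^{-Kt}\Theta(y,\kappa^{-1}t+t')\big]\le0
\]
on that set, wherever the time argument of $\Theta$ is positive.
\end{proposition}

\begin{proof}
The two expressions equal $e^{\pm Kt}\big[(\kappa^{\pm1}J-1)\Theta_t+(\gamma J_t\pm KJ)\Theta\big]$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{LIFE}}]
(i) Let $0<T<T_*(\Psi)$. Choose $\kappa>1$ and $\varepsilon>0$ with $\kappa T+\varepsilon<T_*(\Psi)$, and then take $R$ large. Since $\Theta(R,\varepsilon)>0$ and $|G_0|\lesssim\Psi\le\Theta(\cdot,\varepsilon)$ on $[R,\infty)$, comparison gives
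\[
|G(y,t)|\le Ce^{Kt}\Theta(y,\kappa t+\varepsilon)\lesssim\ro^{\gamma/2}(y)\qquad(y\ge R,\ t\le T).
\]
By Proposition \ref{pi}, $T_s\ge T$.

(ii) We use only the linear equation (\ref{G}), so we may take the sign $+$. Write $S=T_*(\Psi)$, assume $S<\infty$, and put $T=S+1$. Choose $\varepsilon_0\in(0,1)$ with $G(R_0,\cdot)>0$ on $[0,\varepsilon_0]$. By comparison and positivity,
\[
G>0\quad\text{on }[R_0,\infty)\times(0,\varepsilon_0].
\]
Note that $\varepsilon_0$ is fixed before $\kappa$ and $R$.

Let $\kappa>1$ and $0<\varepsilon<\varepsilon_0$, and take $R$ large. If $\Psi$ is positive everywhere, set $t_0=0$. Otherwise $\Psi$ vanishes on $[R,\infty)$, and we set $t_0=\varepsilon$. In both cases, for some $c>0$, we have $G(\cdot,t_0)\ge c\Psi$ on $[R,\infty)$ and $G(R,\cdot)\ge c$ on $[t_0,\varepsilon_0]$. By Proposition \ref{barrier},
\begin{equation}\label{early}
G(y,t)\ge ce^{-Kt}\Theta\big(y,(t-t_0)/\kappa\big)\qquad(y\ge R,\ t_0\le t\le\varepsilon_0).
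\end{equation}
If $S=0$, then (\ref{early}) shows that $\|G(y,\cdot)\|_{L^2(0,\varepsilon_0)}/\ro^{\gamma/2}$ is unbounded. Since $\varepsilon_0$ can be taken arbitrarily small, $T_s=0$.

Now let $S>0$, and take $\varepsilon_0\le S$. After time $\varepsilon_0$, the boundary value $G(R,t)$ may change sign, but it is bounded. A second comparison, starting at $\varepsilon_0$ and using $\Theta(R,\varepsilon)>0$, gives
\[
G(y,t)\ge ce^{-Kt}\Theta\big(y,(t-t_0)/\kappa\big)-Ce^{Kt}\Theta\big(y,\kappa(t-\varepsilon_0)+\varepsilon\big)
\]
for $y\ge R$ and $\varepsilon_0\le t\le T$. Given $0<h<\varepsilon_0/2$, choose $\kappa$ and $\varepsilon$ so that
\[
S':=(S+h/2-\varepsilon)/\kappa>S,\qquad\kappa(S+h-\varepsilon_0)+\varepsilon<S .
\]
Then, for $S+h/2\le t\le S+h$ and $y\ge R$,
\[
G(y,t)\ge c'\,\Theta(y,S')-C'\ro^{\gamma/2}(y),\qquad c'>0 .
\]
Since $\Theta(\cdot,S')/\ro^{\gamma/2}$ is unbounded near $+\infty$, Proposition \ref{pi} gives $T_s\le S+h$. Let $h\to0$.
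\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{CRIT}}]
Here $G_0\in\V$. For large $y$, we have $m=y^{-1+o(1)}$ and $-G_0=\pi_0=y^{-2\gamma+o(1)}$. For $q>\gamma$, the function $\Psi_q=(m/m(0))^q=y^{-q+o(1)}$ is a profile. By Theorem \ref{LIFE},
\[
T_*(\Psi_{q_1})\le T_s\le T_*(\Psi_{q_2})\qquad\text{whenever }\gamma<q_1<2\gamma<q_2 .
\]
It therefore suffices to prove that
\begin{equation}\label{Tq}
T_*(\Psi_q)=\frac a\mu\log\frac{\gamma(q-1)}{(\gamma-1)q}.
\end{equation}

Let $\Theta$ correspond to $\Psi_q$. Since $\Theta_t\ge0$, the function $\Theta_y/\ro$ is nondecreasing in $y$. It is nonpositive because $0\le\Theta\in L^2$. Set
\[
U(y,t)=\int_y^\infty\Psi_q\,dy'-\mu\int_0^t\frac{\Theta_y}{\ro}(y,\tau)\,d\tau .
\]
Then $U$ is bounded on finite time intervals, and
\[
U_y=-\Theta,\qquad \ro U_t=\mu U_{yy},\qquad U\ge U(\cdot,0)=y^{1-q+o(1)}>0 .
\]
The comparison principle holds for bounded sub- and supersolutions of this equation on a half-line. Indeed, one may add the stationary solution $\varepsilon y$, work on bounded intervals, and let $\varepsilon\to0$.

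For $\alpha>0$ and $k_0>\gamma-1$, define $k(t)$ by $1+1/k=(1+1/k_0)e^{\mu t/\alpha}$. Then $\alpha k'=-\mu k(k+1)$, and so
\[
(\ro\partial_t-\mu\partial_y^2)\,y^{-k(t)}=\mu k(k+1)\,y^{-k-2}\Big(\frac{\ro\,y^2\log y}\alpha-1\Big).
\]
The decreasing function $k$ reaches $\gamma-1$ at the time
\[
t(\alpha,k_0)=\frac\alpha\mu\log\frac{\gamma k_0}{(\gamma-1)(k_0+1)} .
\]

First let $\alpha<a$ and $k_0<q-1$. Then $y^{-k(t)}$ is a supersolution for large $y$, so $U\lesssim y^{-k(t)}$. As $\Theta$ is nonincreasing in $y$,
\[
\Theta(y,t)\le\frac2y\,U\Big(\frac y2,t\Big)\lesssim y^{-1-k(t)} .
\]
Since $\ro^{\gamma/2}=y^{-\gamma+o(1)}$, this gives $T_*(\Psi_q)\ge t(\alpha,k_0)$.

Next let $\alpha>a$ and $k_0>q-1$. Then $y^{-k(t)}$ is a subsolution for large $y$, so $y^{-k(t)}\lesssim U$. Suppose that $\Theta(\cdot,T)\lesssim\ro^{\gamma/2}$. For a.e.\ $t\le T$ we must have $\Theta_y/\ro\to0$ as $y\to\infty$, since otherwise $m\lesssim\Theta(\cdot,t)\lesssim y^{-\gamma+o(1)}$, which is false. By monotone convergence, $U(+\infty,T)=0$. Hence
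\[
U(y,T)=\int_y^\infty\Theta(y',T)\,dy'\le y^{1-\gamma+o(1)},
\]
which forces $k(T)\ge\gamma-1$. Thus $T_*(\Psi_q)\le t(\alpha,k_0)$.

Letting $\alpha\to a$ and $k_0\to q-1$ proves (\ref{Tq}). If $a=\infty$ only the first bound is needed, and if $a=0$ only the second.
\end{proof}

\end{document}
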